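\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Square covering with $n^2+1$ unit squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $n^2+1$ unit squares never cover a square of side greater than $n$.
The same method proves Nagamochi's rectangle packing bound, whose published proof was recently found to be incomplete.
\end{abstract}

\section{Introduction}

Covering a square with unit squares is a classical problem in discrete geometry.
The unit squares are closed, and they may be rotated, overlap, and stick out of the square to be covered.

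Following \cite{FP}, let $S(N)$ be the largest side length of a square that $N$ unit squares can cover.
Comparing areas gives $S(n^2)=n$.
Soifer \cite{Soifer} asked how many more unit squares are needed to cover a square of side slightly greater than $n$.

Without rotations, the answer is $2n+1$.
Tilted squares do much better: $O(n^{5/8})$ extra squares are enough \cite{WDL}.

Much less is known about lower bounds, even about whether a single extra square can be enough.
Januszewski \cite{Jan} proved $S(n^2+1)=n$ for $n=2,3$ (see also \cite{DLT}), and Sriswasdi \cite{Sri} proved it for $n=4$.
Xu and Zhao \cite{XZ} showed $S(6)=2$ with computer assistance, and record $S(n^2+1)=n$ as an open problem for $n\ge5$.

We prove $S(n^2+1)=n$ for every $n$.
More generally, let $a,b\ge 5/2$ be real, and write $\{a\}=a-\lfloor a\rfloor$.
If $N$ unit squares cover an $a'\times b'$ rectangle with $a'>a$ and $b'>b$, we show
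\begin{equation}\label{eq:cover}
N>ab+1-\frac{\{a\}+\{b\}}2 .
\end{equation}

There is a counterpart for packing. Let $a,b\ge2$ be real.
If $N$ unit squares with disjoint interiors fit in an $a'\times b'$ rectangle with $a'<a$ and $b'<b$, we show
\begin{equation}\label{eq:pack}
N<ab-(a+1-\lceil a\rceil)-(b+1-\lceil b\rceil).
\end{equation}
In particular $s(n^2-2)=n$ for all $n\ge2$, where $s(N)$ is the smallest side length of a square into which $N$ unit squares can be packed.

The proofs go as follows.
Each inequality is reduced in Section~\ref{sec:reduction} to an estimate for the weight of one unit square under a suitable measure.
The measure for covering is built in Section~\ref{sec:cover}, and the measure for packing in Section~\ref{sec:pack}.
Both are analyzed with the facts about chords in Section~\ref{sec:chords}.
Sections~\ref{sec:cover} and~\ref{sec:pack} contain the main work and are independent of each other. No computer verification is used.

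\subsection{Note on the packing bound}

The statement \eqref{eq:pack} and its consequences for $s(N)$ are due to Nagamochi \cite{Nag}, and have been widely quoted since 2005.
Karaku\c s \cite{Kar} recently gave counterexamples to the main lemma of \cite{Nag}.
He proved a weaker bound, with only one of the two subtracted terms.
That bound recovers $s(n^2-1)=n$, but leaves \eqref{eq:pack} and $s(n^2-2)=n$ unproved.
For packing, our contribution is therefore the proof and not the statement.

\section{Summary of Existing Techniques}

Lower bounds for these problems usually come from assigning weights.
Put a measure on the rectangle.
If every unit square has weight at most $1$, then the total weight is a lower bound on the size of a covering.
If every unit square inside the rectangle has weight at least $1$, then the total weight is an upper bound on the size of a packing.

For packing, finite sets of unavoidable points are surveyed in \cite{Fri}.
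Nagamochi \cite{Nag} combines the area of an inner rectangle, half the length of its boundary, and weighted points.
His estimate fails for certain squares near a corner, and the measure in \cite{Kar} avoids the corners by treating only two opposite sides.
In Section~\ref{sec:pack}, we keep Nagamochi's inner rectangle and its boundary, and replace the points by segments.

For covering, the arguments in \cite{Jan,Sri,XZ} count the covered length of a grid.
Sriswasdi \cite{Sri} also counts the area that falls outside the target.
A tilted square can cover more than its share of the grid, and there are about $n^2$ squares, so this count becomes too weak as $n$ grows.
In Section~\ref{sec:cover}, we keep only the boundary and the ends of the grid lines, and use area in the interior, as Nagamochi does for packing.
Tilting then gains nothing in the interior.
Near the boundary, whatever length it gains is paid for by lost area.

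\section{Chords of a Tilted Unit Square}\label{sec:chords}

A unit square $B$ is \emph{tilted} if its sides are not parallel to the axes.
Let $\theta\in(0,\pi/4]$ be the smallest angle between a side of $B$ and an axis.
Table~\ref{tab:notation} lists the quantities attached to $B$, which are used throughout the article.
We write $|E|$ for the area of $E$, and $x_+=\max(x,0)$.

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
Symbol & Meaning & Note\\ \hline
$c$, $\sigma$ & $\cos\theta$, $\sin\theta$ & $0<\sigma\le c$ and $\sigma<3/4$\\
$w$ & $c+\sigma$, the width and height of $B$ & $1<w\le\sqrt2$\\
$p$ & $c\sigma=(w^2-1)/2$ & $w-1\le p\le\min(\sigma,1/2)$\\
$\tau$ & $(1-c)/\sigma=\sigma/(1+c)$ & $\tau\le\sigma/(2c)\le1/2$\\
$\kappa$ & $(w-1)/p=2/(1+w)$ & $4/5<\kappa<1$\\
$\eta$ & $(1/c-1)(1-\sigma/c)$ & See Lemma~\ref{lem:num}
\end{tabular}
\caption{Summary of notation.}\label{tab:notation}
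\end{table}

We will often use
\[
w-p=1-\tfrac12(w-1)^2>\tfrac9{10}.
\]

\begin{lemma}\label{lem:num}
We have $\kappa/2\le w-p-\frac12$ and $\eta\le\min(\frac2{27},1-\kappa)$.
\end{lemma}

\begin{proof}
Since $w^2-1\le1$, we have $1-\kappa=\frac{w-1}{w+1}\ge(w-1)^2$. This is the first inequality.

With $t=\tan\theta\le1$, we have $\eta=(\sqrt{1+t^2}-1)(1-t)\le\frac12t^2(1-t)\le\frac2{27}$.

Finally, $1-\kappa=(1-c)(1-\sigma)/p$. So $\eta\le1-\kappa$ is equivalent to $2c\sigma\le c+\sigma^2$,
which holds because $2c\sigma\le c^2+\sigma^2$.
\end{proof}

\subsection{One Line}

After a translation and possibly a reflection in a vertical line, the vertices of $B$ are
\begin{equation}\label{eq:vertices}
(0,0),\quad(c,\sigma),\quad(c-\sigma,w),\quad(-\sigma,c).
\end{equation}
The horizontal chord at height $z\in[0,w]$ then has length
\[
\ell(z)=\min\Bigl(\frac zp,\ \frac1c,\ \frac{w-z}p\Bigr).
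\]
Put $\ell(z)=0$ for other $z$.
The function $\ell$ increases on $[0,\sigma]$, is constant on $[\sigma,c]$, and decreases on $[c,w]$.
It is at least $1$ on $[p,w-p]$.

The part of $B$ below height $z$ is called the \emph{cap of depth $z$}, and the chord is its \emph{base}.
Its area is $A(z)=\int_{-\infty}^z\ell$.
Since $B$ is invariant under a quarter turn, the same functions describe caps cut from the top, left or right.

For $0<z\le\sigma$, the cap is a right triangle whose hypotenuse is the base and whose acute angles are $\theta$ and $\pi/2-\theta$.
In particular, it projects orthogonally onto its base.

\begin{lemma}\label{lem:area}
The following hold.
\begin{enumerate}
\item[(a)] $A(z)\ge z-p/2\ge z-1/4$ for $0\le z\le w-p$.
\item[(b)] $A(z)\le z^2/(2p)$ for $z\ge0$, with equality for $z\le\sigma$.
\item[(c)] $A(z)\le\ell(z)/2$ for $0\le z\le w/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
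For (a), integrate $\ell(z)\ge\min(z/p,1)$.
For (b), integrate $\ell(z)\le z/p$.
Part (c) follows from (b) when $z\le\sigma$.
For $\sigma\le z\le w/2$, we have $A(z)\le1/2$ and $\ell(z)\ge1$.
\end{proof}

Estimates of the same kind as (c) appear in \cite{Nag,Kar}.

\subsection{Two Lines}

Part (a) of the next lemma is due to Januszewski \cite{Jan}. By symmetry, it also holds for horizontal lines.

\begin{lemma}\label{lem:two}
Suppose two vertical lines at distance at least $1$ both meet $B$.
Measure heights from the lowest point of $B$.
\begin{enumerate}
\item[(a)] The two chords have total length at most $\kappa$.
\item[(b)] Their total length in a horizontal strip of height $h$ is at most $h+\tau$.
\item[(c)] For $p\le z\le\sigma$, their total length above height $z$ is at most $\kappa-(z-p)/c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates \eqref{eq:vertices}.
Let $u$ be the distance from the left line to the leftmost vertex, and $v$ the distance from the right line to the rightmost vertex.
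Then $u+v\le w-1\le\sigma$, so both lines cut off triangles.
The left and right chords occupy the heights
\[
[c-u\cot\theta,\ c+u\tan\theta]\quad\text{and}\quad[\sigma-v\tan\theta,\ \sigma+v\cot\theta].
\]
Their total length is $(u+v)/p\le\kappa$, which is (a).

These two intervals overlap in length at most $\sigma-c+(w-1)\cot\theta=\tau$, which gives (b).

For (c), the length of the left chord above height $z$ is at most $u/p$, and also at most $c-z+u\tan\theta$.
Average these bounds with coefficients $1-\tan^2\theta$ and $\tan^2\theta$.
The result is $u\cot\theta+(c-z)\tan^2\theta$.
The right chord contributes at most $\sigma-z+v\cot\theta$.
So the sum is at most
\[
\sigma-z+(w-1)\cot\theta+(c-z)\tan^2\theta=\tau+\frac{c-z}{c^2}.
\]
This is the claimed bound, because $\tau+(c-p)/c^2=\frac{1-c}\sigma+\frac{1-\sigma}c=\kappa$.
\end{proof}

\section{A Measure for Covering a Rectangle}\label{sec:cover}

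In this section, $R=[0,a]\times[0,b]$ with $a,b\ge5/2$.
We construct a measure $\mu$ whose total weight is the right side of \eqref{eq:cover}, and under which no tilted unit square weighs more than $1$.

\subsection{Description of the Measure}

To each side of $R$, attach perpendicular segments of length $1/2$ pointing into $R$, called \emph{teeth}.
On the horizontal sides, they are at $x=1,\dots,\lfloor a\rfloor-1$.
On the vertical sides, they are at $y=1,\dots,\lfloor b\rfloor-1$.
A side together with its teeth is called a \emph{comb}.

The \emph{core} is the rectangle $[\frac34,a-\frac34]\times[\frac34,b-\frac34]$, with a square of side $\frac14$ removed at each of its four corners.

Let $\mu(E)$ be the area of $E$ in the core, plus half the length of $E$ on the combs.
See Figure~\ref{fig:measures}. The total weight is
\begin{equation}\label{eq:mutotal}
\begin{aligned}
\mu(R)&=\Bigl(a-\frac32\Bigr)\Bigl(b-\frac32\Bigr)-\frac14+(a+b)+\frac{\lfloor a\rfloor+\lfloor b\rfloor-2}2\\
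&=ab+1-\frac{\{a\}+\{b\}}2 .
\end{aligned}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!30] (0.75,1) rectangle (3.25,3);
\fill[gray!30] (1,0.75) rectangle (3,3.25);
\draw[semithick] (0,0) rectangle (4,4);
\foreach \i in {1,2,3}{
 \draw[semithick] (\i,0)--(\i,0.5) (\i,4)--(\i,3.5) (0,\i)--(0.5,\i) (4,\i)--(3.5,\i);}
\begin{scope}[xshift=5.5cm]
\draw[dotted] (0,0) rectangle (4,4);
\fill[gray!30] (1,1) rectangle (3,3);
\draw[semithick] (1,1) rectangle (3,3);
\foreach \i in {1,2,3}{
 \draw[line width=2pt] (\i,0.5)--(\i,1) (\i,3)--(\i,3.5) (0.5,\i)--(1,\i) (3,\i)--(3.5,\i);}
\end{scope}
\end{tikzpicture}
\caption{The measures for covering (left) and packing (right) when $a=b=4$.
Gray regions have density $1$, thin solid segments have density $1/2$, and thick segments have density $1$.}
\label{fig:measures}
\end{figure}

The analysis uses only that the teeth of a comb are at distance at least $1$ from each other and from the ends of the side.
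We may therefore reflect the picture and exchange the axes freely.

\subsection{Analysis Along a Side}

\begin{proposition}\label{prop:side}
If a tilted unit square $B$ meets at most one comb, then $\mu(B)\le1$.
\end{proposition}

\begin{proof}
We may assume that $B$ meets no comb other than the bottom one.
Let the lowest point of $B$ have $y$-coordinate $-z$, and let $T$ be the length of $B$ on the teeth.
The area of $B$ in the core is at most $1-A(z+\frac34)$.
So it suffices to show
\begin{equation}\label{eq:goal}
g(z)+T\le2,\qquad\text{where}\quad g(z)=\ell(z)+2\bigl(1-A(z+\tfrac34)\bigr).
\end{equation}
Since $w<2$, the square meets at most two of the vertical lines that carry the teeth.

If $z\le-\frac12$, then $T=\ell(z)=0$ and \eqref{eq:goal} is clear.
If $-\frac12\le z\le0$, then $\ell(z)=0$, and Lemma~\ref{lem:area}(a) gives $T\le2(z+\frac12)\le2A(z+\frac34)$.

From now on, assume $z\ge0$.
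The function $\ell$ is linear on $[0,\sigma]$ and nonincreasing on $[\sigma,\infty)$, and $\sigma<\frac34$.
Hence $g$ is convex on $[0,\sigma]$ and nonincreasing on $[\sigma,\infty)$.
Also $g(0)\le1$ by Lemma~\ref{lem:area}(a). Therefore
\begin{equation}\label{eq:gmax}
g(z)\le\max(1,g(\sigma)).
\end{equation}

\emph{Small tilt: $c\ge9/10$.}
Here $\sigma<9/20$, so $c-\frac34\ge\sigma/3$. It follows that
\[
A(\sigma+\tfrac34)=\frac\sigma{2c}+\frac3{4c}-\frac{(\sigma+\frac34-c)_+^2}{2p}
\ge\frac\sigma{2c}+\frac3{4c}-\frac{2\sigma}{9c}.
\]
Thus
\[
g(\sigma)\le2-\frac1{2c}-\frac{5\sigma}{9c}\le\frac32-\tau .
\]
By Lemma~\ref{lem:two}(b), $T\le\frac12+\tau\le1$. Together with \eqref{eq:gmax}, this gives \eqref{eq:goal}.

\emph{Large tilt: $c<9/10$.}
Here $w>4/3$, so $p>7/18$, $\kappa<6/7$ and $w-p<17/18$.
Applying Lemma~\ref{lem:area}(b) to the top cap gives $g(z)\le\ell(z)+(w-z-\frac34)_+^2/p$. In particular,
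\begin{equation}\label{eq:gvalues}
g(p)\le1+\frac{(7/36)^2}{7/18}<\frac{11}{10},\qquad
g(\sigma)\le\frac1c+\frac{(3/20)^2}{7/18}<\frac1c+\frac3{50}.
\end{equation}

If $B$ meets at most one of the lines carrying the teeth, then $T\le\frac12$.
Since $\sqrt2+\frac3{50}<\frac32$, we are done by \eqref{eq:gmax}.

Suppose $B$ meets two of these lines.
For $0\le z\le p$, convexity and Lemma~\ref{lem:two}(a) give
\[
g(z)+T\le\tfrac{11}{10}+\tfrac67<2 .
\]
For $p\le z\le\sigma$, Lemma~\ref{lem:two}(c) bounds $g(z)+T$ by the convex function
\[
G(z)=g(z)+\kappa-\frac{z-p}{c^2}.
\]
We have $G(p)<\frac{11}{10}+\frac67<2$. Since $\frac1c-\frac{\sigma-p}{c^2}=1+\eta$, Lemma~\ref{lem:num} and \eqref{eq:gvalues} give
\[
G(\sigma)<1+\eta+\kappa+\frac3{50}<1+\frac2{27}+\frac67+\frac3{50}<2 .
\]
So \eqref{eq:goal} holds on $[p,\sigma]$.
Finally, let $z\ge\sigma$. Then $g(z)\le g(\sigma)$, and the teeth are at least $\sigma$ above the lowest point of $B$.
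Hence $g(z)+T\le G(\sigma)<2$.
\end{proof}

\subsection{Analysis Near a Corner}

\begin{proposition}\label{prop:corner}
If a tilted unit square $B$ meets more than one comb, then $\mu(B)\le1$.
\end{proposition}

\begin{proof}
Opposite combs are at distance at least $3/2>\sqrt2$.
So we may assume that $B$ meets exactly the bottom and the left comb.
Then $B\subset\{x<2,\ y<2\}$, and $B$ meets at most one tooth of each.
Let $V$ be its length on the vertical tooth, and $H$ its length on the horizontal tooth. Both are at most $1/2$.

\emph{Case 1: $B$ meets neither of the lines $x=0$ and $y=0$.}
Let $\alpha$ and $\beta$ be the minima of $x$ and $y$ on $B$.
By symmetry, assume $0<\beta\le\alpha\le\frac12$.
By Lemma~\ref{lem:area}(a),
\[
\frac{V+H}2\le\frac12-\beta\le A\Bigl(\frac34-\beta\Bigr).
\]
The last term is the area of $B\cap\{y<\frac34\}$, which lies outside the core. Hence $\mu(B)\le1$.

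\emph{Case 2: $B$ meets exactly one of these lines, say $y=0$.}
Let its lowest point have $y$-coordinate $-z\le0$.
The square meets the left comb at a tooth, so it meets a horizontal line at height at least $1$.
Hence $\ell(z)+H\le\kappa$ by Lemma~\ref{lem:two}(a).
The weight of $B$ on the combs is therefore at most
\[
f(z)=\min\Bigl(\frac z{2p}+\frac12,\ \frac\kappa2+\frac14\Bigr),
\]
and it suffices to show $f(z)\le A(z+\frac34)$.

The two terms of the minimum agree at $z_0=w-1-p/2>0$. We have
\[
f(0)=\tfrac12\le\tfrac34-\tfrac p2,\qquad
f(z_0)\le w-p-\tfrac14=z_0+\tfrac34-\tfrac p2,
\]
where the second inequality is Lemma~\ref{lem:num}.
Since $f$ is affine on $[0,z_0]$, we get $f(z)\le z+\frac34-\frac p2$ on that interval.
As $z_0+\frac34\le w-p$, Lemma~\ref{lem:area}(a) gives $f(z)\le A(z+\frac34)$ there.
For $z\ge z_0$, the function $f$ is constant and $A$ is nondecreasing.

\emph{Case 3: $B$ meets both lines.}
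Let $X$ be the total length of $B$ on the two rays $\{0,1\}\times[0,\infty)$.
Let $Y$ be its total length on the two rays $[0,\infty)\times\{0,1\}$.
We first show
\begin{equation}\label{eq:XY}
\mu(B)\le\frac{X+Y}2 .
\end{equation}

The cap $B\cap\{y\ge1\}$, if it is nonempty, has depth at most $w-1\le\min(\sigma,\frac12)$.
So it projects vertically onto its base.
It follows that $H$ is at most the length of the base in $\{0\le x\le\frac12\}$.
Likewise, the area of the cap in $\{x\ge\frac34\}$ is at most half the length of the base in $\{x\ge\frac34\}$.
Thus the bottom side, the horizontal tooth, and the part of the core in $\{y\ge1\}$ together contribute at most $Y/2$.

In the same way, the left side, the vertical tooth, and the part of the core in $\{x\ge1\}$ contribute at most $X/2$.
The core has no point with both $x<1$ and $y<1$, so \eqref{eq:XY} follows.

It remains to show $X+Y\le2$.
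A bound of this form is attributed to \cite{Jan} in \cite{Sri}, and we include a proof.
There is nothing to show if $X,Y\le1$, so by symmetry assume $X>1$.
By Lemma~\ref{lem:two}(a), $B$ misses the line $x=1$.
Hence $X\le1/c$, and $B$ contains a point $(0,y)$ with $y\ge X$.

This point lies in the triangular cap $B\cap\{y\ge1\}$, at least $X-1$ above its base.
The sides of the cap have slope at most $\cot\theta$ in absolute value.
So a length of at least $(X-1)\tan\theta$ of the base lies in $\{x\le0\}$, where it does not count towards $Y$.
Applying Lemma~\ref{lem:two}(a) to the lines $y=0$ and $y=1$, and then Lemma~\ref{lem:num}, we get
\[
X+Y\le1+\kappa+(X-1)(1-\tan\theta)\le1+\kappa+\eta\le2 .\qedhere
\]
\end{proof}

\section{A Measure for Packing a Rectangle}\label{sec:pack}

In this section, $R=[0,a]\times[0,b]$ with $a,b>2$.
We construct a measure $\nu$ whose total weight is the right side of \eqref{eq:pack}, and under which every tilted unit square in $R$ weighs at least $1$.

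\subsection{Description of the Measure}

The \emph{core} is now $Q=[1,a-1]\times[1,b-1]$.
Choose $1=x_1<\dots<x_k=a-1$, where $k=\lceil a\rceil-1$, with consecutive differences at most $1$.
Then every closed subinterval of $[0,a]$ of length at least $1$ contains some $x_j$.

The bottom \emph{teeth} are the segments $\{x_j\}\times[\frac12,1]$, and the top teeth are $\{x_j\}\times[b-1,b-\frac12]$.
Define $\lceil b\rceil-1$ left teeth and as many right teeth in the same way.

Let $\nu(E)$ be the area of $E$ in $Q$, plus half its length on the boundary of $Q$, plus its full length on the teeth.
See Figure~\ref{fig:measures}. The total weight is
\begin{equation}\label{eq:nutotal}
\begin{aligned}
\nu(R)&=(a-2)(b-2)+(a+b-4)+(\lceil a\rceil+\lceil b\rceil-2)\\
&=ab-(a+1-\lceil a\rceil)-(b+1-\lceil b\rceil).
\end{aligned}
\end{equation}

Each side of $Q$ is prolonged at both ends by a tooth. We call the prolonged side a \emph{rail}.
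Distinct rails share at most one point.
Put $\psi(t)=\frac12\min(t,1-t)$ for $0\le t\le1$.

\begin{lemma}\label{lem:rail}
Let $I\subset R$ be a segment of length $L$ that lies on the line of a side of $Q$ and meets that side.
Suppose it extends beyond the two ends of the side by $t,t'\ge0$. Then
\[
\nu(I)=L/2+\psi(t)+\psi(t')\ge L/2 .
\]
\end{lemma}

\begin{proof}
An extension of length $t\le1$ has weight $\min(t,\frac12)=t/2+\psi(t)$.
\end{proof}

A point is \emph{beyond} a side of $Q$ if it lies in the open half-plane bounded by the line of that side and disjoint from $Q$.

\begin{lemma}\label{lem:exit}
If a convex set $K$ meets $Q$, then each point of $K\setminus Q$ is beyond a side of $Q$ that $K$ meets.
\end{lemma}

\begin{proof}
Walk along the segment from a point of $K\cap Q$ to the given point.
At its last point in $Q$, one of the four inequalities defining $Q$ is tight and fails from there on.
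\end{proof}

\subsection{Analysis of the Weight}

Let $B\subset R$ be a tilted unit square with center $o=(x_o,y_o)$.
The center is at distance at least $w/2$ from each side of $R$.
Up to symmetry, there are three possible positions for it.

\begin{proposition}\label{prop:pinner}
If $o\in Q$, then $\nu(B)\ge1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exit}, the set $B\setminus Q$ is covered by the caps beyond those sides of $Q$ that $B$ meets.
Each of these caps has depth at most $w/2$.
By Lemmas~\ref{lem:area}(c) and~\ref{lem:rail}, its area is at most the weight of $B$ on the corresponding rail.
\end{proof}

\begin{proposition}\label{prop:pcorner}
If $x_o\le1$ and $y_o\le1$, then $\nu(B)\ge1$.
\end{proposition}

\begin{proof}
The square $B$ contains the axis-parallel square with center $o$ and side $1/w$.
Since $\frac1{2w}\ge\max(1-\frac w2,\frac13)$, it follows that
\begin{equation}\label{eq:contains}
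[\tfrac23,1]^2\subset B .
\end{equation}

The line $x=1$ cuts off a cap of depth between $w-1$ and $w/2$, so its chord has length at least $\kappa$.
By \eqref{eq:contains}, the chord contains $(1,1)$ and extends below this point by some $t\ge\frac13$.
If $t\ge\frac12$, it contains a whole tooth, which has weight $\frac12$.
Otherwise, Lemma~\ref{lem:rail} gives it weight at least $\frac\kappa2+\frac16>\frac12$.
The chord on $y=1$ has weight at least $\frac12$ for the same reason.
\end{proof}

For the rest of this section, assume $1\le x_o\le a-1$ and $y_o\le1$.
Let $K=B\cap\{y\ge1\}$. This is a cap of depth
\[
u=y_o+w/2-1\in[w-1,\ w/2].
\]
It contains the point $m=(x_o,1)\in Q$, because $m$ is within distance $\frac12$ of $o$.

If $K\subset Q$, then its area and its base give it weight $A(u)+\ell(u)/2$.
The next lemma shows that nothing is lost when $K$ reaches past a corner of $Q$.

\begin{lemma}\label{lem:cap}
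We have $\nu(K)\ge A(u)+\ell(u)/2$.
\end{lemma}

\begin{proof}
Let $t$ and $t'$ be the lengths of the base of $K$ in $\{x\le1\}$ and in $\{x\ge a-1\}$.
By Lemma~\ref{lem:rail}, the base has weight $\ell(u)/2+\psi(t)+\psi(t')$.
We must pay for $|K\setminus Q|$ using $\psi(t)+\psi(t')$ and the weight of $K$ on the other three rails.
By Lemma~\ref{lem:exit}, only sides of $Q$ that $K$ meets need to be considered.

The part beyond the top side is paid for by the top rail, as in Proposition~\ref{prop:pinner}.
The left and right sides are symmetric, so suppose $K$ meets the left side.
Let $v$ be the length of $K\cap\{x=1\}$, and put $W=\{x\le1,\ y\ge1\}$.
The left rail contributes at least $v/2$, so it suffices to show
\begin{equation}\label{eq:quadrant}
|B\cap W|\le v/2+\psi(t).
\end{equation}
We may assume $|B\cap W|>0$.
Note that $W$ lies in the quadrant $\{x\le x_o,\ y\ge y_o\}$, and that a ray from $o$ never leaves $W$ after entering it.

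\emph{Case 1: $t\le\frac12$.}
Since $W$ is convex, the rays from $o$ that meet $B\cap W$ form an angle, and this angle is at most $\pi/2$.
They meet $\partial B$ in the arc $\Gamma=\partial B\cap W$.
The set $B\cap W$ lies in the sector spanned by $o$ and $\Gamma$, whose area is a quarter of the length of $\Gamma$.

The endpoints of $\Gamma$ lie in $B\cap\partial W$.
If $(1,1)\in B$, this set is a path of length $t+v$.
Otherwise, since $m\in B$, it is a vertical segment of length $v$.
So the endpoints are at distance at most $t+v$.
The arc turns at most once, through a right angle, and hence has length at most $\sqrt2\,(t+v)$.
This gives $|B\cap W|\le(t+v)/2$, which is \eqref{eq:quadrant}.

\emph{Case 2: $t>\frac12$.}
The square $B$ contains the points $(1-t,1)$ and $(1,1)$.
It also contains $(x_o,\frac{w+1}2)$, which is within distance $\frac12$ of $o$.
We have $t\le x_o-1+t\le w/2$, so convexity gives
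\[
v\ge\frac t{x_o-1+t}\cdot\frac{w-1}2\ge t-\frac tw\ge t-\frac12 .
\]
Therefore $v/2+\psi(t)\ge\frac14$.
Each quadrant at $o$ contains exactly a quarter of $B$, so \eqref{eq:quadrant} follows.
\end{proof}

\begin{proposition}\label{prop:pside}
If $1\le x_o\le a-1$ and $y_o\le1$, then $\nu(B)\ge1$.
\end{proposition}

\begin{proof}
The horizontal chord of $B$ at height $y$ has length at least $1$ whenever
\[
1+u-w+p\le y\le1+u-p .
\]
If also $\frac12\le y<1$, that chord meets a bottom tooth.
So the bottom teeth contribute at least $\frac12-D$, where
\[
D=(u-w+p+\tfrac12)_++(p-u)_+ .
\]
By Lemma~\ref{lem:cap}, it suffices to show $A(u)+\ell(u)/2\ge\frac12+D$.

Suppose $u\ge p$. Since $u\le w/2\le w-p$, we have $\ell(u)\ge1$.
Lemma~\ref{lem:area}(a) and $w-p>\frac9{10}$ give $A(u)\ge(u-\frac14)_+\ge D$.

Suppose $u\le p$. Using $p\le\frac12$ and $u\ge w-1$, we get
\[
D\le(u-w+1)+(p-u)=1-w+p .
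\]
On the other hand, Lemma~\ref{lem:num} gives
\[
A(u)+\frac{\ell(u)}2=\frac{u^2+u}{2p}\ge\frac{w(w-1)}{2p}=1-\frac\kappa2\ge\frac12+(1-w+p).\qedhere
\]
\end{proof}

\section{Reduction from Counting Squares to Weighing One Square}\label{sec:reduction}

The estimates above concern tilted squares only.
This is enough, since a square of side less than $1$ lies in a tilted unit square (as used in \cite{XZ}),
and the interior of a square of side greater than $1$ contains one.
In both cases, take the concentric unit square with the same orientation, and rotate it slightly if necessary.

\begin{theorem}\label{thm:cover}
Let $a,b\ge5/2$. If $N$ unit squares cover an $a'\times b'$ rectangle with $a'>a$ and $b'>b$, then
\[
N>ab+1-\frac{\{a\}+\{b\}}2 .
\]
\end{theorem}

\begin{proof}
Choose $\tilde a\in(a,a')$ with $\lfloor\tilde a\rfloor=\lfloor a\rfloor$.
Shrinking the covering slightly, we cover $R=[0,\tilde a]\times[0,b]$ by $N$ squares of side less than $1$,
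and hence by $N$ tilted unit squares.
Propositions~\ref{prop:side} and~\ref{prop:corner} give $N\ge\mu(R)$.
By \eqref{eq:mutotal}, $\mu(R)$ exceeds the claimed bound by $(\tilde a-a)(b-\frac12)>0$.
\end{proof}

\begin{corollary}
We have $S(n^2+1)=n$ for every positive integer $n$.
For every nonsquare integer $N\ge10$,
\[
S(N)\le\frac12+\sqrt{N-\lfloor\sqrt N\rfloor-\frac34}<\sqrt N .
\]
\end{corollary}

\begin{proof}
Let $k=\lfloor\sqrt N\rfloor\ge3$, and let $x$ be the middle expression.
Then $k\le x<k+1$ and $x^2+1-\{x\}=N$.
So $x<\sqrt N$, and Theorem~\ref{thm:cover} with $a=b=x$ gives $S(N)\le x$.

For $N=n^2+1$ with $n\ge3$, this reads $S(N)\le n$, and the grid gives equality.
The case $n=2$ is Januszewski's theorem $S(5)=2$ \cite{Jan}.

For $n=1$, suppose two unit squares cover a square of side greater than $1$.
Neither contains two opposite vertices, so they contain two opposite sides, one each.
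By Lemma~\ref{lem:two}(a), each covers a total length less than $1$ of the other two sides, a contradiction.
\end{proof}

\begin{theorem}\label{thm:pack}
Let $a,b\ge2$. If $N$ unit squares can be packed in an $a'\times b'$ rectangle with $a'<a$ and $b'<b$, then
\[
N<ab-(a+1-\lceil a\rceil)-(b+1-\lceil b\rceil).
\]
\end{theorem}

\begin{proof}
First let $a,b>2$. Choose $\tilde a\in(a',a)$ with $\lceil\tilde a\rceil=\lceil a\rceil$, so that $\tilde a>2$.
Enlarging the packing slightly, we find $N$ pairwise disjoint tilted unit squares in $R=[0,\tilde a]\times[0,b]$.
Propositions~\ref{prop:pinner}, \ref{prop:pcorner} and~\ref{prop:pside} give $N\le\nu(R)$.
By \eqref{eq:nutotal}, $\nu(R)$ is less than the claimed bound by $(a-\tilde a)(b-1)>0$.

By symmetry, it remains to treat $b=2$, where the claim is $N<a+\lceil a\rceil-2$.
As before, there are $N$ disjoint tilted unit squares in $[0,a]\times[0,2]$.
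The line $y=1$ cuts from each of them a cap of depth between $w-1$ and $w/2$, whose base is longer than $4/5$.
So $N<5a/4$.
If $a>2$, this is enough, because $\lceil a\rceil-2\ge a/3$.
If $a=2$, the argument for \eqref{eq:contains} shows that every square contains $(1,1)$, so $N\le1$.
\end{proof}

This restores the consequences drawn in \cite{Nag}.

\begin{corollary}
We have $s(n^2-2)=n$ for every integer $n\ge2$.
For every nonsquare integer $N\ge5$,
\[
s(N)\ge\min\Bigl(\lceil\sqrt N\rceil,\ 1+\sqrt{N-2\lfloor\sqrt N\rfloor+1}\Bigr).
\]
\end{corollary}

\begin{proof}
Let $k=\lfloor\sqrt N\rfloor$, and let $x\in(k,k+1]$ be the right side.
For $a=b=x$, the bound in Theorem~\ref{thm:pack} is $(x-1)^2+2k-1\le N$, so $s(N)\ge x$.
Taking $a=b=n$ gives $s(n^2-2)\ge n$, and the grid gives equality.
\end{proof}

The results compare with earlier work as follows.

\begin{center}
\begin{tabular}{ccc}
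Statement & Earlier work & This article\\ \hline
$S(n^2+1)=n$ & $n\le3$ \cite{Jan}, $n=4$ \cite{Sri} & all $n$\\
Inequality \eqref{eq:pack} & stated in \cite{Nag}; one subtracted term proved in \cite{Kar} & all $a,b\ge2$
\end{tabular}
\end{center}

\section{Discussion}

\subsection{Role of the Teeth}

Consider a finite measure on $[0,n]^2$, with $n\ge2$, under which each tilted unit square has weight at most $1$.
Suppose it gives no weight to the interior grid lines.
Any compact subset of a grid cell that avoids these lines fits in a tilted unit square.
So each cell has weight at most $1$, and the total weight is at most $n^2$.
Some weight on the interior grid lines is therefore necessary.

This weight cannot simply be concentrated at one point of each tooth, at a common depth.
A square with an arbitrarily small tilt can contain two points at distance $1$, and would collect both weights.
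With segments, the extra length collected is at most $\tau\approx\theta/2$ by Lemma~\ref{lem:two}(b).
This has the same order as the area that the tilt pushes out of the rectangle.

\subsection{Limitation of the Method}

Our measures improve on the area bound by at most a constant.
In particular, they do not address Soifer's conjecture \cite{Soifer} that no bounded number of extra squares suffices for all $n$.

The next case is the following. The answer is yes for $n=2$ \cite{XZ}.

\begin{question}
Is $S(n^2+2)=n$ for every $n\ge2$?
\end{question}

Since $S(7)>2$ \cite{FP}, the number $2$ could not be increased in a statement covering all $n\ge2$.

\section{Conclusion}

One extra unit square never allows a square of side greater than $n$ to be covered,
and removing two unit squares never allows the rest to be packed in a square of side less than $n$.
Both facts follow from inequalities for arbitrary rectangles, proved with explicit measures that agree with area away from the boundary.
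It remains to be seen how much larger a constant such measures can give.

\end{document}
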